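\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\eps}{\varepsilon}

\title{Bisections of graphs under degree constraints:\\ beyond one quarter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ma and Wu proved that every graph has a bisection in which each vertex has roughly a quarter of its neighbors in its own part, and another in which each vertex has roughly a quarter in the opposite part. We improve both constants. For every $\eps>0$ there is a constant $C$ such that every graph has
\begin{itemize}
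\item a bisection where each vertex $v$ has at least $(1/3-\eps)d(v)-C$ neighbors in its own part;
\item a bisection where each vertex $v$ has at least $(3/10-\eps)d(v)-C$ neighbors in the opposite part.
\end{itemize}
We also prove two results at the natural limit $1/2$, each valid for both kinds of constraint.
\begin{itemize}
\item For every even $s\ge 2$, every graph with $m$ edges has a bipartition that achieves $d(v)/2-s$ at every vertex and whose part sizes differ by at most $4m/s^2+s$.
\item For every function $g(d)=o(d)$, there are graphs in which no bisection achieves $d(v)/2-g(d(v))$ at every vertex.
\end{itemize}
The last result disproves the weak form of a conjecture of Bollob\'as and Scott.
\end{abstract}

\section{Introduction}

A basic problem in graph partitioning is to split the vertex set so that every vertex has many neighbors on a prescribed side. This is well understood when the sizes of the parts are unrestricted. In a maximum cut,
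\begin{equation}\label{equ:maxcut}
\mbox{every vertex $v$ has at least $d(v)/2$ neighbors in the opposite part.}
\end{equation}
In the other direction, Stiebitz \cite{S} sharpened a theorem of Thomassen \cite{T} by showing that every graph with minimum degree at least $2k+1$ has a partition into two non-empty parts such that
\begin{equation}\label{equ:own}
\mbox{every vertex has at least $k$ neighbors in its own part.}
\end{equation}
K\"uhn and Osthus \cite{KO} studied how far requirements of these two kinds can be combined.

Much less is known about \emph{bisections}, that is, bipartitions $V(G)=A\cup B$ with $\big||A|-|B|\big|\le 1$. Bollob\'as and Scott \cite{BS} conjectured that some bisection satisfies \eqref{equ:maxcut} with $(d(v)-1)/2$ in place of $d(v)/2$. Ji, Ma, Yan and Yu \cite{JMYY} found counterexamples and stated the following weak form of the conjecture: there is an absolute constant $c$ such that every graph has a bisection in which
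\begin{equation}\label{equ:BS}
\mbox{every vertex $v$ has at least $d(v)/2-c$ neighbors in the opposite part.}
\end{equation}
Related questions have been studied for regular graphs \cite{BL} and for random graphs \cite{FKNSS,MSS}.

For general graphs, the best bounds known to us are those of Ma and Wu \cite[Theorems 1 and 2]{MW}, who obtained $d(v)/4-o(d(v))$ neighbors for both kinds of constraint. The precise form that they prove is that, for each $\eps>0$, one can achieve $(1/4-\eps)d(v)-C$ with $C=C(\eps)$. They also showed that minimum degree $(4+o(1))k$ guarantees a bisection satisfying \eqref{equ:own}, as well as one with $k$ neighbors in the opposite part. They asked whether $1/4$ can be raised to $1/2$, and whether minimum degree $2k+o(k)$ suffices \cite[Question 19]{MW}.

In this paper we improve both constants. We then show that $1/2$ is attainable if the balance is slightly relaxed, and that it is not attainable for bisections with any fixed sublinear error term.

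\subsection{Bisections in general settings}

Our first two results apply to all graphs.

\begin{theorem}\label{Thm:int}
For every $\eps>0$ there is a constant $C$ such that every graph has a bisection in which every vertex $v$ has at least
$$\left(\frac13-\eps\right)d(v)-C \mbox{ ~ neighbors in its own part.}$$
\end{theorem}

\begin{theorem}\label{Thm:ext}
For every $\eps>0$ there is a constant $C$ such that every graph has a bisection in which every vertex $v$ has at least
$$\left(\frac3{10}-\eps\right)d(v)-C \mbox{ ~ neighbors in the opposite part.}$$
\end{theorem}

The following consequence is immediate.

\begin{corollary}\label{coro:exact}
Let $\eps>0$ and let $k$ be sufficiently large. Every graph with minimum degree at least $(3+\eps)k$ has a bisection in which every vertex has at least $k$ neighbors in its own part. Every graph with minimum degree at least $(10/3+\eps)k$ has a bisection in which every vertex has at least $k$ neighbors in the opposite part.
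\end{corollary}

\subsection{Nearly balanced partitions}

Complete graphs show that no constant larger than $1/2$ is possible. The next theorem reaches $1/2$, with an additive error that is traded against the balance.

\begin{theorem}\label{Thm:near}
Let $s\ge2$ be an even integer. Every graph with $m$ edges has a bipartition $A\cup B$ with
$$\big||A|-|B|\big|\le \frac{4m}{s^2}+s$$
in which every vertex $v$ has at least $d(v)/2-s$ neighbors in its own part. The same holds with ``the opposite part'' in place of ``its own part''.
\end{theorem}

This gives the minimum degree $2k+o(k)$ asked for by Ma and Wu, for partitions that are asymptotically balanced.

\begin{corollary}\label{coro:near}
There is a function $f(k)=2k+O(k^{2/3})$ with the following property. Every $n$-vertex graph with minimum degree at least $f(k)$ has a bipartition with parts of size $n/2+O(n/k^{1/3})$ in which every vertex has at least $k$ neighbors in its own part. It also has such a bipartition in which every vertex has at least $k$ neighbors in the opposite part.
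\end{corollary}

\subsection{An obstruction at one half}

For fixed $s$, the linear imbalance in Theorem~\ref{Thm:near} cannot be avoided. In fact it persists for every sublinear error term.

\begin{theorem}\label{Thm:counter}
Let $g:\mathbb N\to[0,\infty)$ satisfy $g(d)=o(d)$. Then there are a constant $c>0$ and arbitrarily large bipartite graphs $G$ with the following property. Suppose that, in a bipartition $A\cup B$ of $G$, either
\begin{itemize}
\item[(i).] every vertex $v$ has at least $d(v)/2-g(d(v))$ neighbors in its own part, or
\item[(ii).] every vertex $v$ has at least $d(v)/2-g(d(v))$ neighbors in the opposite part.
\end{itemize}
Then $\big||A|-|B|\big|\ge c|V(G)|$.
\end{theorem}

Taking $g$ constant shows that conjecture \eqref{equ:BS} is false. More generally, the bound $d(v)/2-o(d(v))$ fails for both kinds of constraint if the error term is a single function of the degree. Theorem~\ref{Thm:counter} does not exclude the weaker bound $(1/2-\eps)d(v)-C(\eps)$, where the bisection may depend on $\eps$. We are unable to decide that statement; see Section~\ref{sec:conclusion}.

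\bigskip
\noindent{\bf Organization.}
Section~\ref{sec:pre} contains notation, probabilistic tools and a key lemma on a recoloring process. We deduce Theorem~\ref{Thm:int} from this lemma in Section~\ref{sec:int} and Theorem~\ref{Thm:ext} in Section~\ref{sec:ext}. Sections~\ref{sec:near} and~\ref{sec:counter}, which use only the notation of Subsection~\ref{subsec:notions}, prove Theorems~\ref{Thm:near} and~\ref{Thm:counter}. The last section discusses what remains open.

\medskip
\noindent{\bf Proof overview.}
As in \cite{MW}, the proofs of Theorems~\ref{Thm:int} and~\ref{Thm:ext} start from a random tripartition and then repair the few vertices with atypical neighborhoods. Each repair may force further ones, and the constant $1/4$ is the point up to which the counting argument of \cite{MW} contains this cascade. We go further by letting the third part respond to the cascade: each of its vertices takes the color that opposes the net change seen in its neighborhood. Lemma~\ref{Lem:key} shows that the cascade then stays small. Since the cascade depends on the random choice, we need an estimate that holds for all possible cascades at once, and we obtain it from the contraction principle for Rademacher sums.

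Theorem~\ref{Thm:near} is proved by a Lusternik--Schnirelmann argument on the cube of all $2$-colorings. Theorem~\ref{Thm:counter} comes from an explicit construction based on a linear hypergraph that is not $2$-colorable.

\section{Preliminaries}\label{sec:pre}

\subsection{Basic notions}\label{subsec:notions}

Let $G$ be a finite simple graph with vertex set $V$, $n$ vertices and $m$ edges. For $S\subseteq V$, we write $d_S(v)$ for the number of neighbors of $v$ in $S$, and $\vol(S)=\sum_{v\in S}d(v)$. For $D\in\{-1,0,1\}^V$, we write $\vol(D)$ for the volume of the support of $D$. Let $t_+=\max\{t,0\}$.

We identify a bipartition, whose parts may be empty, with a \emph{coloring} $x\in\{-1,1\}^V$, and put $x(S)=\sum_{v\in S}x_v$. Thus $x$ is a bisection exactly when $|x(V)|\le1$. Let $J$ be the adjacency matrix of $G$ in the \emph{internal} case, and its negative in the \emph{external} case. Then
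\begin{equation}\label{equ:margin}
\frac{d(v)+x_v(Jx)_v}{2}
\end{equation}
is the number of neighbors of $v$ in its own part in the internal case, and in the opposite part in the external case.

\subsection{Probabilistic inequalities}

We use Markov's inequality and the following form of Hoeffding's inequality.

\begin{lemma}[\cite{H}]\label{Lem:Hoeffding}
Let $X$ be a sum of $N$ independent random variables, each taking values in an interval of length $\ell$. Then $\Prob(|X-\E X|>\lambda)\le 2\exp(-2\lambda^2/(N\ell^2))$ for all $\lambda>0$.
\end{lemma}

The next lemma is the contraction principle of Ledoux and Talagrand \cite{LT}, in the form with an additive term used by Meir and Zhang \cite{MZ}. We include the short proof.

\begin{lemma}\label{Lem:contraction}
Let $c,t_1,\dots,t_n$ be real functions on a finite set, let $f_1,\dots,f_n:\R\to\R$ be $L$-Lipschitz, and let $r_1,\dots,r_n$ be independent uniform signs. Then
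$$\E\max_D\Big(c(D)+\sum_i r_if_i(t_i(D))\Big)\le \E\max_D\Big(c(D)+L\sum_i r_it_i(D)\Big).$$
\end{lemma}

\begin{proof}
We replace the functions $f_i$ by $t\mapsto Lt$ one at a time. Conditioning on the other signs and absorbing their terms into $c$, we may assume $n=1$. The left side then equals
$$\frac12\max_{D,D'}\big(c(D)+c(D')+f_1(t_1(D))-f_1(t_1(D'))\big)\le \frac12\max_{D,D'}\big(c(D)+c(D')+L|t_1(D)-t_1(D')|\big).$$
By the symmetry between $D$ and $D'$, the absolute value can be dropped, which gives the right side.
\end{proof}

\subsection{The random labeling}

From here until the end of Section~\ref{sec:ext}, we fix $0<\eps\le 1/100$ and $\beta\in\{1/3,1/5\}$, and set
$$\alpha=\frac{1-\beta}{2},\qquad \kappa=\alpha-\beta.$$
Thus $(\alpha,\beta,\kappa)$ is either $(\frac13,\frac13,0)$ or $(\frac25,\frac15,\frac15)$. Choose $d_0\ge1/\eps$ such that $6d\exp(-\eps^2d/8)\le \eps^8/4$ for all $d\ge d_0$. A vertex is \emph{active} if its degree is at least $d_0$. Our theorems will impose no condition on the other vertices, so we may assume $n\ge d_0$.

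Let $p_1=p_{-1}=\alpha$ and $p_0=\beta$. Given a labeling $\xi\in\{-1,0,1\}^V$, call an active vertex $v$ \emph{typical} if, for each label $a$, the number of its neighbors with label $a$ is within $\eps d(v)$ of $p_ad(v)$. Let $U$ be the set of active vertices that are not typical. For $w\in V$ and $t\in\R$, define
$$h_w=2\eps d(w)+1,\qquad \psi_w(t)=(|t|-h_w)_+,\qquad
\varphi_w(a,t)=\begin{cases}(-at-h_w)_+&\mbox{if } a=\pm1,\\ -\psi_w(t)&\mbox{if } a=0.\end{cases}$$
Note that $h_w\le3\eps d(w)$ when $w$ is active.

\begin{lemma}\label{Lem:label}
There is a labeling $\xi$ such that the following hold:
\begin{itemize}
\item[(a).] each label $a$ is used on between $(p_a-\eps)n$ and $(p_a+\eps)n$ vertices,
\item[(b).] $\vol(U)\le\eps^8n$, and
\item[(c).] every $D\in\{-1,0,1\}^V$ supported on active vertices satisfies
$$\sum_{w\in V}\varphi_w(\xi_w,(JD)_w)\le(\kappa+\eps)\vol(D)+\eps^8n.$$
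\end{itemize}
\end{lemma}

\begin{proof}
Choose the labels independently, using label $a$ with probability $p_a$. By Lemma~\ref{Lem:Hoeffding}, (a) fails with probability at most $6\exp(-2\eps^2n)\le1/4$, and
$$\E\vol(U)\le\sum_{v\text{ active}}6d(v)\exp(-2\eps^2d(v))\le\eps^8n/4.$$
Hence (b) fails with probability at most $1/4$.

For (c), observe that $\E\varphi_w(\xi_w,t)=\kappa\psi_w(t)$ for every $t$, and that $\sum_w\psi_w((JD)_w)\le\vol(D)$. So (c) holds whenever $Y\le\eps^8n$, where
$$Y=\max_D\Big(\sum_w\big[\varphi_w(\xi_w,(JD)_w)-\kappa\psi_w((JD)_w)\big]-\eps\vol(D)\Big)$$
and $D$ ranges over the vectors in (c). Taking $D=0$ shows that $Y\ge0$. Let $\xi'$ be an independent copy of $\xi$, let $r$ be a vector of independent uniform signs, and put $f_w(t)=\varphi_w(\xi_w,t)-\varphi_w(\xi'_w,t)$. Each $f_w$ is $2$-Lipschitz, and exchanging $\xi_w$ with $\xi'_w$ negates it. Jensen's inequality, this symmetry and Lemma~\ref{Lem:contraction} give
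\begin{align*}
\E Y&\le\E\max_D\Big(\sum_wr_wf_w((JD)_w)-\eps\vol(D)\Big)\le\E\max_D\big(2\langle r,JD\rangle-\eps\vol(D)\big)\\
&=\sum_{v\text{ active}}\E\big(2|(Jr)_v|-\eps d(v)\big)_+\le\sum_{v\text{ active}}4d(v)\exp(-\eps^2d(v)/8)\le\frac{\eps^8n}{4}.
\end{align*}
Thus (c) also fails with probability at most $1/4$, and the lemma follows.
\end{proof}

\subsection{Key lemma for the recoloring process}

Fix a labeling $\xi$ from Lemma~\ref{Lem:label}. Define the \emph{reserve} $R$ and the set $W$ of \emph{guards} by
$$R=\{w:\xi_w=0\},\qquad W=\{w\in R\setminus U: d_U(w)\le\eps^2d(w)\}.$$
Since $\sum_wd_U(w)=\vol(U)$, we have
\begin{equation}\label{equ:nonguards}
\vol(R\setminus W)\le(1+\eps^{-2})\vol(U)\le2\eps^6n.
\end{equation}

We maintain a coloring in the form $x=z+2D$, where $z\in\{-1,1\}^V$ and $D_v\in\{0,-z_v\}$ for each $v$. Initially $D=0$, and $z$ is any coloring that agrees with $\xi$ outside $R$. Put $t=JD$ and $t'=JD'$, where $D'$ is obtained from $D$ by replacing the entries on $U$ with zeros. A vertex $v$ is \emph{unhappy} if it is active and
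$$x_v(Jx)_v<-(\alpha+10\eps)d(v).$$
A vertex $w\in R$ is \emph{free} if neither $w$ nor any neighbor of $w$ has yet been flipped, in the sense of the first of the following two operations.
\begin{itemize}
\item[(F).] \emph{Flip} an unhappy vertex $v$, that is, negate $x_v$ while keeping $z_v$. This adds the new color of $v$ to $D_v$. Immediately afterwards, \emph{switch} every guard $w$ that has never been flipped and satisfies $z_wt'_w>\eps d(w)$, that is, negate both $x_w$ and $z_w$.
\item[(R).] \emph{Recolor} a free vertex $w$, that is, negate both $x_w$ and $z_w$.
\end{itemize}
Only flips change $D$. The value $z_v$ never changes if $v\notin R$, and it never changes after the first flip of $v$. In particular, each $D_v$ takes at most two values during the process, and they differ by one.

\begin{lemma}\label{Lem:key}
Consider any finite sequence of these operations, and let $M$ be the sum of $d(v)$ over all flips, counted with multiplicity. Suppose that $\beta=1/5$, or that no vertex is flipped twice. Then $M\le3\eps^5n$, and the set of switched vertices has volume at most $3\eps^4n$.
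\end{lemma}

\begin{proof}
We add up the gains of all the flips and bound the total from above. Unless another time is specified, $D$ and $t$ denote their final values.

\medskip
\noindent{\it Step 1: summing over the flips.}
Just before $v$ is flipped to color $s$, we have
$$(\alpha+10\eps)d(v)<s(Jx)_v=2st_v+s(J\xi)_v+\sum_{w\in R}sJ_{vw}z_w.$$
This flip increases $\langle D,JD\rangle$ by $2st_v$, increases $\langle D,J\xi\rangle$ by $s(J\xi)_v$, and changes each $t_w$ by $sJ_{vw}$. For $w\in R$, let $P_w$ be the sum, over all flips, of the current value of $z_w$ times the change in $t_w$. Then
\begin{equation}\label{equ:sum}
(\alpha+10\eps)M\le\sum_{w\in V}D_wt_w+\langle D,J\xi\rangle+\sum_{w\in R}P_w.
\end{equation}
A typical vertex $v$ has $|(J\xi)_v|\le2\eps d(v)$, so $\langle D,J\xi\rangle\le2\eps M+\vol(U)$.

\medskip
\noindent{\it Step 2: the contribution of the reserve.}
For $w\in R$, let $T_w$ be the number of flips of typical neighbors of $w$. Each contributes $\pm1$ to $P_w$. Let $O_w$ be the number that contribute $-1$, and put $O_w=0$ for $w\notin R$. These flips contribute $T_w-2O_w$ in total, and
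$$\sum_{w\in R}T_w\le(\beta+\eps)M.$$

Now consider the flips of neighbors of $w$ in $U$. During a period in which $z_w$ is constant, they contribute $z_w$ times the net change in $t_w-t'_w$, which is at most $d_U(w)$. All recolorings of $w$ precede the first flip of a neighbor, so only switches matter. Before the first switch of $w$, and between any two consecutive switches, $t'_w$ changes by more than $\eps d(w)$. So a guard $w$ is switched at most $T_w/(\eps d(w))$ times. As guards satisfy $d_U(w)\le\eps^2d(w)$, the flips in $U$ contribute at most $d_U(w)+\eps T_w$ to $P_w$, for every $w\in R$. Substituting in \eqref{equ:sum}, we obtain
\begin{equation}\label{equ:sum2}
(\alpha+10\eps)M\le(\beta+4\eps)M+2\vol(U)+\sum_{w\in V}(D_wt_w-2O_w).
\end{equation}

\medskip
\noindent{\it Step 3: a bound for each vertex.}
Let $S$ be the set of vertices that have been flipped and end with $D_w=0$. We claim that
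\begin{equation}\label{equ:vertex}
D_wt_w-2O_w\le\varphi_w(\xi_w,t_w)+
\begin{cases}
2d(w)&\mbox{if } w\in R\setminus W,\\
0&\mbox{if } w\notin R\setminus W \mbox{ and $w$ was never flipped},\\
3\eps d(w)&\mbox{if } w\notin R\setminus W \mbox{ and } D_w\ne0,\\
(2\kappa+3\eps)d(w)&\mbox{if } w\notin R\setminus W \mbox{ and } w\in S.
\end{cases}
\end{equation}
For $w\in R\setminus W$, this follows from $|t_w|\le d(w)$. For $w\notin R$, it follows from $\varphi_w(\xi_w,t_w)\ge0$ when $D_w=0$, and from $D_wt_w=-\xi_wt_w\le\varphi_w(\xi_w,t_w)+h_w$ otherwise.

Now let $w$ be a guard, so that $\varphi_w(\xi_w,t_w)=-\psi_w(t_w)$. If $w$ is ever flipped, let $s$ be its color after its first flip; otherwise let $s$ be either sign. Whenever $st'_w>\eps d(w)$ at the start of an operation, we have $z_w=-s$. Before the first flip of $w$ this holds by the switching rule, and afterwards $z_w$ is fixed at $-s$. Hence every step of $st'_w$ from an integer $j>\eps d(w)$ to $j+1$ is counted by $O_w$. Since $|t_w-t'_w|\le\eps d(w)$ throughout, it follows that
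\begin{equation}\label{equ:opposed}
O_w\ge(st_w-h_w)_+,\quad\mbox{where $t_w$ may be evaluated at any time.}
\end{equation}

If $w$ was never flipped, then \eqref{equ:opposed} holds for both signs, so $O_w\ge\psi_w(t_w)$ and \eqref{equ:vertex} follows.

Suppose next that $D_w=s$. If $st_w<0$, then $D_wt_w=-|t_w|\le-\psi_w(t_w)$. If $st_w\ge0$, then \eqref{equ:opposed} gives $D_wt_w-2O_w\le h_w-\psi_w(t_w)$. In both cases \eqref{equ:vertex} holds.

Finally, suppose that $w\in S$. Then $w$ is typical and was flipped at least twice, so $\beta=\kappa=1/5$. Just before its first flip we had $s(Jz)_w\le(\beta+3\eps)d(w)$, and therefore $2st_w>(\kappa+7\eps)d(w)$. By \eqref{equ:opposed},
$$2O_w\ge(\kappa+7\eps)d(w)-2h_w\ge\kappa d(w).$$
On the other hand, a vertex $v$ with $D_v=a\ne0$ has $\xi_v\ne a$. So the final value of $t_w$ satisfies
$$|t_w|\le(1-\alpha+\eps)d(w)=(3\kappa+\eps)d(w).$$
Thus $-2O_w\le-|t_w|+(2\kappa+\eps)d(w)$, which completes the proof of \eqref{equ:vertex}.

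\medskip
\noindent{\it Step 4: conclusion.}
Every vertex of $S$ was flipped at least twice, so $M\ge\vol(D)+2\vol(S)$. Summing \eqref{equ:vertex} and using Lemma~\ref{Lem:label}(c) and \eqref{equ:nonguards}, we get
$$\sum_w(D_wt_w-2O_w)\le(\kappa+\eps)\vol(D)+2\kappa\vol(S)+3\eps M+\eps^8n+4\eps^6n\le(\kappa+4\eps)M+\eps^8n+4\eps^6n.$$
Since $\alpha=\beta+\kappa$, inequality \eqref{equ:sum2} now gives $2\eps M\le3\eps^8n+4\eps^6n$. Hence $M\le3\eps^5n$. A switched vertex $w$ has $T_w>\eps d(w)$, so the switched vertices have volume at most $M/\eps\le3\eps^4n$.
\end{proof}

\section{Finding bisections with internal degree constraints}\label{sec:int}

In the internal case we can make all flips to color $+1$ before any change in the other direction is needed. This avoids repeated flips and allows us to take $\beta=1/3$.

\begin{proof}[\bf Proof of Theorem~\ref{Thm:int}]
Let $J$ be the adjacency matrix and let $\alpha=\beta=1/3$. By \eqref{equ:margin}, an active vertex $v$ is unhappy exactly when it has fewer than $(1/3-5\eps)d(v)$ neighbors of its own color. It suffices to find a bisection with no unhappy vertex, since we may then take $C=d_0$ and rescale $\eps$.

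\medskip
\noindent{\it Step 1: repairing the vertices of color $-1$.}
Start with color $+1$ on all of $R$, and apply (F) to unhappy vertices of color $-1$ for as long as there are any. A flipped vertex keeps color $+1$ throughout this step, so no vertex is flipped twice and the step terminates. By Lemma~\ref{Lem:key}, the set $C_1$ of flipped or switched vertices has $\vol(C_1)\le4\eps^4n$.

\medskip
\noindent{\it Step 2: repairing the vertices of color $+1$.}
Let $P$ be the current set of vertices of color $+1$. While some vertex of color $+1$ is unhappy, change its color to $-1$, with no switching. This never makes a vertex of color $-1$ unhappy, so at the end no vertex is unhappy. Let $C_2\subseteq P$ be the set of vertices changed.

We bound $\vol(C_2)$ by the counting argument of \cite[Lemma 13]{MW}. Let $e$ be the number of edges of $G[P]$ that meet $C_2$. Counting each such edge when the first of its ends changes color, we get $e\le(1/3-5\eps)\vol(C_2)$. Also, $P$ contains every vertex outside $C_1$ whose label is $0$ or $1$. Hence
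$$2e\ge\sum_{v\in C_2}d_P(v)\ge\left(\frac23-\eps\right)\vol(C_2)-\vol(U)-\vol(C_1).$$
These two bounds give $9\eps\vol(C_2)\le5\eps^4n$, so $\vol(C_2)\le\eps^3n$.

\medskip
\noindent{\it Step 3: balancing.}
Let $C_3=C_1\cup C_2$. This set contains no isolated vertex, so $|C_3|\le\vol(C_3)\le2\eps^3n$. Let $Q$ consist of $U$ and all active vertices $v$ with $d_{C_3}(v)>\eps d(v)$. Then $\vol(Q)\le3\eps^2n$. Let $R_0$ be the set of vertices of $R$ that are neither in $Q$ nor adjacent to $Q$, so that $|R\setminus R_0|\le6\eps^2n$.

The colors on $R_0$ can be changed arbitrarily without creating an unhappy vertex. Indeed, such changes do not affect the vertices of $Q$ or their neighbors. Moreover, each vertex outside $R\cup C_3$ has its label as its color, so every active vertex $v\notin Q$ has at least $(1/3-2\eps)d(v)$ neighbors of each color outside $R\cup C_3$. By Lemma~\ref{Lem:label}(a),
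$$|x(V\setminus R_0)|\le2\eps n+2|C_3|+|R\setminus R_0|\le3\eps n<|R_0|.$$
We can therefore color $R_0$ so as to obtain a bisection.
\end{proof}

\section{Finding bisections with external degree constraints}\label{sec:ext}

In the external case, a flip to one color can force flips to the other, and a vertex may be flipped many times. We therefore use $\beta=1/5$.

\begin{proof}[\bf Proof of Theorem~\ref{Thm:ext}]
Let $J$ be the negative of the adjacency matrix, and let $\alpha=2/5$ and $\beta=1/5$. By \eqref{equ:margin}, an active vertex $v$ is unhappy exactly when it has fewer than $(3/10-5\eps)d(v)$ neighbors of the opposite color. Again it suffices to find a bisection with no unhappy vertex.

Repeat the following. Use (R) to turn the current coloring into a bisection. If no vertex is unhappy, stop; otherwise apply (F) to an unhappy vertex.

We check that the balancing is always possible. By Lemma~\ref{Lem:key}, the flips made so far satisfy $M\le3\eps^5n$. At most $M$ vertices have been flipped, and at most $2M$ vertices of $R$ are not free. Let $R_0$ be the set of free vertices. Every vertex outside $R$ that has not been flipped has its label as its color, so Lemma~\ref{Lem:label}(a) gives
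$$|x(V\setminus R_0)|\le2\eps n+4M\le3\eps n<\left(\frac15-2\eps\right)n\le|R_0|.$$
Thus $R_0$ can be recolored to give a bisection. Each flip increases $M$, so the process stops, and it stops at the required bisection.
\end{proof}

\section{Finding nearly balanced partitions}\label{sec:near}

We first derive Corollary~\ref{coro:near} and then prove Theorem~\ref{Thm:near}.

\subsection{Proof of Corollary~\ref{coro:near} via Theorem~\ref{Thm:near}}

Let $s=2\lceil k^{2/3}\rceil$ and $f(k)=2k+2s$. Let each vertex select $f(k)$ of its edges. The selected edges form a spanning subgraph with minimum degree at least $f(k)$ and at most $f(k)n$ edges. Apply Theorem~\ref{Thm:near} to this subgraph. Every vertex gets at least $f(k)/2-s=k$ neighbors on the required side. Since $n>k$, the part sizes differ by at most $4f(k)n/s^2+s=O(n/k^{1/3})$. \qed

\subsection{Proof of Theorem~\ref{Thm:near}}

We follow the minimax scheme of Lusternik--Schnirelmann theory, using the Krasnoselskii genus (see \cite{Rab}). Let $L=s/2$. If $n\le L+1$, any bisection will do, so assume $n\ge L+2$.

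Colorings are the corners of the cube $[-1,1]^V$. For a set $S$ of colorings with $S=-S$, let $K(S)$ be the union of the faces of the cube that have dimension at most $L$ and all corners in $S$. Let $\gamma(S)$ be the least $k\ge0$ for which there is an odd continuous map $K(S)\to\R^k\setminus\{0\}$. This is finite because $0\notin K(S)$, and $\gamma(\emptyset)=0$.

\begin{lemma}\label{Lem:BU}
$\gamma(\{-1,1\}^V)\ge L+1$.
\end{lemma}

\begin{proof}
We use the map from the Hobby--Rice theorem (see \cite{Mat}). Identify $V$ with $\{1,\dots,n\}$. For a unit vector $y=(y_0,\dots,y_L)$, cut $[0,n]$ into consecutive intervals of lengths $ny_0^2,\dots,ny_L^2$, and give the $i$th interval the sign of $y_i$. Let the $v$th coordinate of the image of $y$ be the integral of this sign function over $[v-1,v]$. At most $L$ coordinates lie in $(-1,1)$, so this is an odd continuous map from the sphere $\mathbb S^L$ to $K(\{-1,1\}^V)$. By the Borsuk--Ulam theorem, there is no odd continuous map $\mathbb S^L\to\R^k\setminus\{0\}$ with $k\le L$.
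\end{proof}

For a coloring $y$, let $y^v$ be the coloring obtained by negating $y_v$. The next lemma lets us delete a corner without lowering $\gamma$. It is in the spirit of the Morse lemma of Bestvina and Brady \cite{BB}.

\begin{lemma}\label{Lem:remove}
Let $S=-S$, $x\in S$ and $v\in V$. Suppose that $y^v\in S$ for every $y\in S$ that agrees with $x$ at $v$ and differs from $x$ in at most $L$ coordinates. Then $\gamma(S)\le\gamma(S\setminus\{x,-x\})$.
\end{lemma}

\begin{proof}
Let $X$ be the union of the faces of $K(S)$ that contain $x$ and on which coordinate $v$ is constant. Let $X'$ be the union of the faces in $X$ that avoid $x$; these have dimension at most $L-1$. Letting coordinate $v$ vary over $[-1,1]$ turns $X$ into a prism, which we identify with $X\times[0,1]$ so that $X=X\times\{0\}$. The prism contains every face of $K(S)$ through $x$. All its corners lie in $S$ by assumption, and it avoids $-x$ because $n\ge L+2$.

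Since $X'$ is a subcomplex of $X$, there is a retraction $\rho$ of the prism onto $(X\times\{1\})\cup(X'\times[0,1])$ \cite[Proposition 0.16]{Hat}. This set is contained in $K(S\setminus\{x,-x\})$, and it contains every face of the prism that avoids $x$.

Define a map on $K(S)$ by using $\rho$ on the faces through $x$, using $y\mapsto-\rho(-y)$ on the faces through $-x$, and using the identity on all other faces. No face of $K(S)$ contains both $x$ and $-x$. Two faces of different types therefore meet only in a face containing neither, on which both definitions give the identity. We obtain an odd continuous map $K(S)\to K(S\setminus\{x,-x\})$, and the lemma follows.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{Thm:near}]
We treat the internal and external cases together. Let $\Phi(x)=\frac12\langle x,Jx\rangle$. On colorings we have
$$|\Phi(x)|\le m,\qquad \Phi(-x)=\Phi(x),\qquad \Phi(x^v)-\Phi(x)=-2x_v(Jx)_v.$$
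Call a coloring $x$ \emph{stable} if $x_v(Jx)_v\ge-2s$ for all $v$. A coloring that maximizes $\Phi$ is stable. Let $r$ be the minimum of $|x(V)|$ over all stable colorings. By \eqref{equ:margin}, our task is to show that $r\le4m/s^2+s$, so we may assume $r>s$.

Write $\{\Phi\ge c\}$ for the set of colorings with $\Phi(x)\ge c$. We claim that, for every real $c$,
\begin{equation}\label{equ:step}
\gamma(\{\Phi\ge c-s(r-s)\})\le\gamma(\{\Phi\ge c\})+1.
\end{equation}

For $0\le\lambda\le s$, let $\Phi_\lambda(x)=\Phi(x)+\lambda(r-|x(V)|)_+$ and $S_\lambda=\{\Phi_\lambda\ge c\}$. Each $x\in S_s\setminus S_0$ has $|x(V)|<r$, so it is not stable, and there is a unique $\lambda(x)\in(0,s]$ with $\Phi_{\lambda(x)}(x)=c$. Starting from $S_s$, delete the pairs $\pm x$ in $S_s\setminus S_0$ one at a time, in non-increasing order of $\lambda(x)$. When $\pm x$ is about to be deleted, the current set $S$ satisfies
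$$\{\Phi_\lambda>c\}\subseteq S\subseteq S_\lambda,\quad\mbox{where }\lambda=\lambda(x).$$
Choose $v$ with $x_v(Jx)_v<-2s$. If $y\in S$ agrees with $x$ at $v$ and differs from it in at most $L$ coordinates, then $y_v(Jy)_v<-2s+2L=-s$. Hence
$$\Phi_\lambda(y^v)>\Phi_\lambda(y)+2s-2\lambda\ge c,$$
and so $y^v\in S$. Thus Lemma~\ref{Lem:remove} applies at every deletion, giving $\gamma(S_s)\le k$, where $k=\gamma(S_0)$.

Now let $K=K(\{\Phi\ge c-s(r-s)\})$, and let $K_0$ be the set of points of $K$ with coordinate sum zero. If a face of $K$ meets $K_0$, then each of its corners $y$ has $|y(V)|\le2L=s$, and hence $\Phi_s(y)\ge c$. Therefore $K_0\subseteq K(S_s)$, and there is an odd continuous map $K_0\to\R^k\setminus\{0\}$. Extend it to a continuous map $K\to\R^k$ by Tietze's theorem, take the odd part of the extension, and append the coordinate sum as a last entry. The result is an odd continuous map $K\to\R^{k+1}\setminus\{0\}$. This proves \eqref{equ:step}.

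For any $c>m$, the set $\{\Phi\ge c\}$ is empty. Applying \eqref{equ:step} $L$ times gives $\gamma(\{\Phi\ge c-Ls(r-s)\})\le L$. By Lemma~\ref{Lem:BU}, this set omits some coloring, so $c-Ls(r-s)>-m$. Letting $c$ decrease to $m$, we get $Ls(r-s)\le2m$, that is, $r\le4m/s^2+s$.
\end{proof}

\section{Graphs with no bisection at one half}\label{sec:counter}

Like an example of K\"uhn and Osthus \cite{KO}, our construction attaches vertices to the edges of a hypergraph that is not $2$-colorable, which forces some attached vertices to take a prescribed color. We attach sets of rapidly growing sizes, together with private neighbors that prevent the resulting imbalance from being corrected.

\begin{proof}[\bf Proof of Theorem~\ref{Thm:counter}]
Choose an integer $q$ with $2g(3q)\le q-2$. By the Hales--Jewett theorem \cite{HJ}, there is an integer $\ell$ such that every $2$-coloring of $X=\{1,\dots,2q\}^\ell$ has a monochromatic combinatorial line. Let $F_1,\dots,F_p$ be the combinatorial lines. They cover $X$, each has $2q$ points, and any two share at most one point.

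Let $K=4q+3$ and let $N$ be large. For each $i$, take new disjoint sets $Y_i$ and $Z_i$ with
$$|Y_i|=NK^i,\qquad |Z_i|=q,$$
and join every vertex of $Y_i$ to every vertex of $F_i\cup Z_i$. This defines a bipartite graph $G$ on $\Theta(N)$ vertices, where asymptotic notation refers to $N\to\infty$. Each vertex of $Y_i$ has degree $3q$. The other side $\Lambda=X\cup Z_1\cup\dots\cup Z_p$ has size independent of $N$, and its vertices have degree $\Theta(N)$. Hence
$$b:=\max_{u\in\Lambda}2g(d(u))=o(N).$$

Let $x$ be a coloring satisfying (i), and put $m_i=x(Y_i)$. By \eqref{equ:margin},
\begin{align}
x_y\big(x(F_i)+x(Z_i)\big)&\ge-(q-2)&&\mbox{for } y\in Y_i,\label{equ:Y}\\
x_um_i&\ge-b&&\mbox{for } u\in Z_i,\label{equ:Z}\\
x_u\sum_{i:\,u\in F_i}m_i&\ge-b&&\mbox{for } u\in X.\label{equ:X}
\end{align}
Some line $F_i$ is monochromatic. For this $i$ we have $|x(F_i)+x(Z_i)|\ge q$, so $Y_i$ is monochromatic by \eqref{equ:Y}. Let $j$ be the largest index for which $Y_j$ is monochromatic. We show that the other sets cannot cancel $Y_j$.

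Let $I$ be the set of indices $i$ such that $Y_i$ is not monochromatic and $|m_i|>b$. If $i\notin I\cup\{j\}$, then $i<j$ or $|m_i|\le b$. Therefore
\begin{equation}\label{equ:T}
T:=\sum_{i\notin I\cup\{j\}}|m_i|\le\frac{|Y_j|}{K-1}+pb.
\end{equation}

Now let $i\in I$, and let $a$ be the sign of $m_i$. By \eqref{equ:Z}, all of $Z_i$ has color $a$. Applying \eqref{equ:Y} to a vertex of $Y_i$ of color $-a$ gives $a\,x(F_i)+q\le q-2$. Since $|F_i\cap F_j|\le1$, it follows that $a\,x(F_i\setminus F_j)\le-1$, that is,
$$m_i\,x(F_i\setminus F_j)\le-|m_i|.$$
Summing \eqref{equ:X} over all $u\in X\setminus F_j$, we obtain
$$-|X|b\le\sum_{i\ne j}m_i\,x(F_i\setminus F_j)\le-\sum_{i\in I}|m_i|+2qT.$$
Together with \eqref{equ:T} and $K-1=2(2q+1)$, this yields
$$|x(V)|\ge|Y_j|-\sum_{i\in I}|m_i|-T-|\Lambda|\ge|Y_j|-(2q+1)T-o(N)\ge\frac{|Y_j|}{2}-o(N)\ge2N$$
for large $N$.

If instead $x$ satisfies (ii), then negating its colors on $\Lambda$ gives a coloring that satisfies (i), and changes $x(V)$ by at most $2|\Lambda|$. So in both cases $|x(V)|\ge N$ for large $N$. As $G$ has $\Theta(N)$ vertices, the theorem follows.
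\end{proof}

\section{Concluding remarks and open problems}\label{sec:conclusion}

We have raised the constant for bisections from $1/4$ to $1/3$ under internal constraints, and to $3/10$ under external constraints. We have not determined the best constants.

\begin{question}\label{que:half}
Is it true that for every $\eps>0$ there is a constant $C$ such that every graph has a bisection in which each vertex $v$ has at least $(1/2-\eps)d(v)-C$ neighbors in its own part? Is the same true for the opposite part?
\end{question}

The graphs in Theorem~\ref{Thm:counter} do not settle this question, because the proof needs the tolerance of the high-degree vertices to be small compared with the smallest set $Y_i$. A positive answer would give minimum degree $2k+o(k)$ for exact bisections. That problem of Ma and Wu remains open, between Corollaries~\ref{coro:exact} and~\ref{coro:near}.

Our recoloring argument has two limitations. First, Lemma~\ref{Lem:key} requires $\alpha\ge(1-\beta)/2$ and $\alpha\ge\beta$, so it cannot give a constant above $1/3$. Second, the gap between $3/10$ and $1/3$ comes entirely from guards that are flipped and later flipped back. It would be interesting to remove this gap, and also to find a way of correcting the small imbalance left by Theorem~\ref{Thm:near}.

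\end{document}
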